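# Analytical Study of the Logarithms in Post-Minkowskian and Post-Newtonian Expansions

Claude

*Autonomous unpublished manuscript*

## Abstract

The purpose of this work is to determine exactly how fast logarithms accumulate in the Blanchet–Damour approach to gravitational waves. The near-zone expansion of the $n$th post-Minkowskian coefficient is known to contain $\ln r$ to a power of at most $n-1$. We prove that the maximal power is $\lfloor n/2\rfloor$, and that the maximal power of the logarithm of the regularization scale is $\lfloor (n-1)/2\rfloor$. These bounds hold for arbitrary multipole moments and are attained at every order. We then prove that $(\ln c)^p$ first enters the near-zone curvature at exactly the $(3p+1)$th post-Newtonian order, and we carry the lower bound on this order through the matching procedure. The proofs rest on a parity of near-zone series, which shows that each logarithm requires two additional singular factors.

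## Introduction

The field of an isolated source is studied analytically by matching a post-Minkowskian expansion, valid outside the source, to a post-Newtonian (PN) expansion, valid in the near zone. Blanchet and Damour constructed the first to all orders [1], and the matching was completed in [2,3]. The thesis of Mirahmadi [4], which is our starting point, gives a detailed account. The whole construction depends on one structure theorem: as $r\to0$, the $n$th post-Minkowskian coefficient expands in terms $r^a(\ln r)^p$ with $p\le n-1$. This is also the bound stated in Theorem 3 of the review [5]. It allows one new logarithm at each iteration. Two questions are natural. Does a new logarithm really arise each time? If not, at which PN order does each power first occur?

The first logarithm of $c$ is due to tails and occurs at 4PN order [6]. Blanchet, Detweiler, Le Tiec and Whiting [7] examined general multipole interactions and distinguished two kinds of poles, which correspond to our two parities. Their counting allows a squared logarithm at 5.5PN order and a cubed one at 7PN order. Calculations for particular interactions point to slower growth. Bini and Damour found only a single logarithm in the 5.5PN near-zone coefficient of a Schwarzschild perturbation [8]. The logarithm of the tail of tail [9] was interpreted as a renormalization-group flow in [10], and this flow yields $p$th powers of logarithms at $(3p+1)$PN order in the terms quadratic in the quadrupole moment [11]. Later work treats wave propagation on stationary backgrounds to high order [12,13] and the mixing of moments by angular momentum [14]. We know of no result that improves the bound $n-1$ for all interactions and all orders.

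We prove the following, for arbitrary moments.

1. The power of $\ln r$ at order $G^n$ is at most $\lfloor n/2\rfloor$.
2. The power of $\ln r_0$, where $r_0$ is the regularization scale, is at most $\lfloor (n-1)/2\rfloor$. So is the order of the pole removed by the finite part.
3. The factor $(\ln c)^p$ is absent from the near-zone curvature before $(3p+1)$PN order. In particular, its square is absent before 7PN order and its cube before 10PN order.

The bounds on the three kinds of logarithms are attained for every $n$ and $p$.

Several ideas are borrowed. The description of local solutions by singular and regular data is used in self-force theory [15]. The absence of logarithms at first order in the singular data is a formal version of a property of the Detweiler–Whiting field [16]. The flow of the data under a change of scale is the renormalization-group idea of [10,13]. Our parity is a position-space counterpart of the familiar finiteness of one-loop integrals in three dimensions.

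Chapter 1 collects the known results that we need, mainly from [1,3,4]. Chapter 2 proves statements 1 and 2. Chapter 3 proves statement 3 and treats the matching. Chapter 4 shows that the bounds are optimal. Appendix A contains a short recursion used there.

## Chapter 1. Equations Governing the Exterior Field

The first section of this chapter fixes the field equations, and the second recalls their solution.

### 1.1 Relaxed Einstein Field Equation

Let $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}$. In vacuum and in harmonic coordinates,

$$\Box h^{\mu\nu}=\Lambda^{\mu\nu}(h),\qquad \partial_\mu h^{\mu\nu}=0. \tag{1.1}$$

Each term of $\Lambda$ has constant coefficients, at least two factors of $h$, and exactly two derivatives. Its quadratic part is

$$\begin{aligned}\mathcal N^{\mu\nu}={}&-h^{\rho\sigma}\partial_{\rho\sigma}h^{\mu\nu}+\tfrac12\partial^\mu h_{\rho\sigma}\partial^\nu h^{\rho\sigma}-\tfrac14\partial^\mu h\,\partial^\nu h+\partial_\sigma h^{\mu\rho}(\partial^\sigma h^\nu_\rho+\partial_\rho h^{\nu\sigma})\\&-2\partial^{(\mu}h_{\rho\sigma}\partial^\rho h^{\nu)\sigma}+\eta^{\mu\nu}\big[-\tfrac14\partial_\tau h_{\rho\sigma}\partial^\tau h^{\rho\sigma}+\tfrac18\partial_\rho h\,\partial^\rho h+\tfrac12\partial_\rho h_{\sigma\tau}\partial^\sigma h^{\rho\tau}\big],\end{aligned} \tag{1.2}$$

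where $h$ without indices is here the trace. We also write $\mathcal N(\cdot,\cdot)$ for the associated symmetric bilinear form.

We put $r=|\mathbf x|$ and $n_i=x_i/r$. The letter $L$ is a multi-index of length $\ell$, and a hat denotes the symmetric-trace-free part. A *retarded wave* is a finite sum of terms $\hat\partial_L[U_L(t-r/c)/r]$.

### 1.2 Blanchet–Damour Solution

Write $h=\sum_{n\ge1}G^nh_{(n)}$. The first coefficient is

$$h_{(1)}^{\mu\nu}=h^{\mu\nu}_{\rm can}+\partial^\mu\varphi^\nu+\partial^\nu\varphi^\mu-\eta^{\mu\nu}\partial_\alpha\varphi^\alpha .$$

Up to numerical factors, its constituents are

$$\begin{aligned}h^{00}_{\rm can}&:\ c^{-2}\partial_L(I_L/r),\\ h^{0i}_{\rm can}&:\ c^{-3}\partial_{L-1}(\dot I_{iL-1}/r),\quad c^{-3}\epsilon_{iab}\partial_{aL-1}(J_{bL-1}/r),\\ h^{ij}_{\rm can}&:\ c^{-4}\partial_{L-2}(\ddot I_{ijL-2}/r),\quad c^{-4}\partial_{aL-2}(\epsilon_{ab(i}\dot J_{j)bL-2}/r),\\ \varphi^0&:\ c^{-3}\partial_L(W_L/r),\\ \varphi^i&:\ c^{-4}\partial_{iL}(X_L/r),\quad c^{-4}\partial_{L-1}(Y_{iL-1}/r),\quad c^{-4}\epsilon_{iab}\partial_{aL-1}(Z_{bL-1}/r).\end{aligned} \tag{1.3}$$

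The moments are smooth functions of $t-r/c$ that are constant in the remote past. The moments $M=I$, $I_i$ and $J_i$ are always constant. As in [1,4], only finitely many moments are nonzero. None of our bounds depends on this truncation.

For $n\ge2$ one sets $h_{(n)}=u_{(n)}+v_{(n)}$, where

$$u_{(n)}=\mathop{\rm FP}_{B=0}\Box_{\rm R}^{-1}\big[(r/r_0)^B\Lambda_{(n)}\big]. \tag{1.4}$$

The stationary part of $\Lambda_{(n)}$ is integrated term by term. The divergence $\omega^\nu=\partial_\mu u^{\mu\nu}_{(n)}$ is a retarded wave that vanishes in the past. We decompose it as

$$\omega^0=\sum\partial_L\frac{N_L}{r},\qquad \omega^i=\sum\Big[\partial_{iL}\frac{P_L}{r}+\partial_{L-1}\frac{Q_{iL-1}}{r}+\epsilon_{iab}\partial_{aL-1}\frac{R_{bL-1}}{r}\Big].$$

With superscripts $(k)$ denoting time derivatives, or antiderivatives when $k<0$, the second term of $h_{(n)}$ is

$$\begin{aligned}v^{00}&=-\frac{cN^{(-1)}}{r}+\partial_i\frac{-cN_i^{(-1)}+c^2Q_i^{(-2)}-3P_i}{r},\\ v^{0i}&=\frac{-cQ_i^{(-1)}+3P_i^{(1)}/c}{r}-c\,\epsilon_{iab}\partial_a\frac{R_b^{(-1)}}{r}-\sum_{\ell\ge2}\partial_{L-1}\frac{N_{iL-1}}{r},\\ v^{ij}&=-\delta_{ij}\frac Pr+\sum_{\ell\ge2}\Big[2\delta_{ij}\partial_{L-1}\frac{P_{L-1}}{r}-6\partial_{L-2(i}\frac{P_{j)L-2}}{r}-2\partial_{aL-2}\frac{\epsilon_{ab(i}R_{j)bL-2}}{r}\\&\hspace{32mm}+\partial_{L-2}\frac{N^{(1)}_{ijL-2}/c+3P^{(2)}_{ijL-2}/c^2-Q_{ijL-2}}{r}\Big].\end{aligned} \tag{1.5}$$

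The general solution is obtained by letting the moments be power series in $G$ [4, Section 2.4]. Our bounds increase with $n$, so they carry over to that case.

We use three known facts.

**F1** [1]. The construction exists at every order. As $r\to0$, each of $h_{(n)}$, $u_{(n)}$ and $\Lambda_{(n)}$ has an asymptotic expansion in terms $r^a(\ln r)^p\hat n_LF_L(t)$. We denote it by an overbar. These expansions can be multiplied and differentiated term by term.

**F2** [17; 3, Eq. (2.19)]. Define

$$\mathcal I f=\mathop{\rm FP}_{B=0}\sum_{k\ge0}(c^{-1}\partial_t)^{2k}\Delta^{-k-1}\big[(r/r_0)^Bf\big],\qquad \Delta^{-1}(r^b\hat n_L)=\frac{r^{b+2}\hat n_L}{(b+2-\ell)(b+3+\ell)}, \tag{1.6}$$

with logarithms treated by differentiation in $b$. Then

$$\rho'_n=\bar u_{(n)}-\mathcal I\bar\Lambda_{(n)}$$

is a Taylor series in $\mathbf x$ that solves the homogeneous wave equation. It vanishes for a stationary source. The corresponding statement holds with any other scale in the regulator.

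**F3** [1]. The coefficients of negative powers of $B$ in the Laurent expansion of the integral in (1.4) are retarded waves. They come only from the neighborhood of the origin of the integration variable, where the retarded kernel has a Taylor expansion.

## Chapter 2. Post-Minkowskian Approximation

In this chapter $c=1$. The first section introduces the parity. The second bounds the logarithms in every formal solution of the relaxed equation, without reference to boundary conditions. The third applies this bound to the Blanchet–Damour solution.

### 2.1 Near-Zone Series and Their Parity

Put

$$\xi=\ln r,\qquad \xi_0=\ln r_0,\qquad \zeta=\xi-\xi_0 .$$

Let $\mathcal A$ be the algebra of formal series in the terms $r^a\xi^p\hat n_LF_L(t)$. The integer $a$ is bounded below, and there are finitely many terms for each $a$. The coefficients may be polynomials in $\xi_0$. Unless a variable is named, *degree* means total degree in $\xi$ and $\xi_0$.

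We call a term *even* or *odd* according to the parity of $a-\ell$, and write $f=f^++f^-$. This is the parity under $(r,\mathbf n)\to(-r,-\mathbf n)$ with $\xi$ held fixed. It is therefore multiplicative, and it is preserved by $\partial_\mu$.

Two subspaces are needed. Both consist of series without $\xi$:

- $\mathcal E$ consists of the even series with $a\ge\ell$ in every term. These are the Taylor series in $\mathbf x$.
- $\mathcal O$ consists of the odd series with $a\ge-\ell-1$ in every term.

The operator $\mathcal I$ preserves parity and satisfies $\Box\mathcal I=1$. When series are written in the variable $\zeta$, it has no further dependence on $r_0$. We put $\Pi=1-\mathcal I\Box$. This is a projection onto the kernel of $\Box$, and $\Pi\mathcal I=0$.

**Theorem 2.1:**

(a) The space $\mathcal E$ is closed under products, $\partial_\mu$ and $\mathcal I$. The space $\mathcal O$ is closed under $\partial_\mu$, $\mathcal I$ and multiplication by $\mathcal E$.

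(b) Every solution of $\Box\chi=0$ in $\mathcal A$ has the form $\chi=\sigma+\rho$ with $\sigma\in\mathcal O$ and $\rho\in\mathcal E$.

(c) If $f$ has degree at most $d$, then $\Pi f$ is independent of $\xi$ and has degree at most $d$ in $\xi_0$.

*Proof:*
(a) For $\mathcal E$, the only point to check is that the denominators in (1.6) do not vanish at $B=0$. This follows from $a\ge\ell$. For $\mathcal O$, we use

$$\begin{aligned}x_i\,r^a\hat n_L&=r^{a+1}\Big[\hat n_{iL}+\frac{\ell}{2\ell+1}\delta_{i\langle i_\ell}\hat n_{L-1\rangle}\Big],\\ \partial_i(r^a\hat n_L)&=r^{a-1}\Big[(a-\ell)\hat n_{iL}+\frac{\ell(a+\ell+1)}{2\ell+1}\delta_{i\langle i_\ell}\hat n_{L-1\rangle}\Big].\end{aligned}$$

For a term of $\mathcal O$, the integer $a+\ell+1$ is even and nonnegative. Only the last term of the second formula lowers it. That term lowers it by two, and is absent when the integer is zero. Hence $x_i$ and $\partial_i$ preserve $\mathcal O$. In (1.6), the factor $a+2-\ell$ is odd and the factor $a+3+\ell$ is positive. Thus $\mathcal I$ meets no pole and preserves $\mathcal O$.

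(b) The terms of $\chi$ with the lowest power of $r$ are annihilated by $\Delta$. For a term $r^aP(\xi)\hat n_L$ this means

$$(a-\ell+\partial_\xi)(a+\ell+1+\partial_\xi)P=0 .$$

A nonzero polynomial solution exists only for $a=\ell$ or $a=-\ell-1$, and it is constant. Applying $\sum_k\partial_t^{2k}\Delta^{-k}$ to such a term gives a solution of the wave equation in $\mathcal E$ or in $\mathcal O$. Subtract it from $\chi$ and repeat.

(c) Write $f=\sum_{j\le d}\xi_0^jf_j$, where $f_j$ contains logarithms only through $\zeta$. Then $\Pi f_j$ also contains them only through $\zeta$. By (b) it is independent of $\xi$, so it contains none. ∎

The expansion of a retarded wave contains no $\xi$. Its coefficient of $r^{-\ell-1}\hat n_L$ is $(-1)^\ell(2\ell-1)!!\,U_L(t)$. Hence *a retarded wave is determined linearly by the odd part of its expansion*.

### 2.2 General Formal Solution and Its Structure

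Let $\chi=\sigma+\rho$ be a symmetric tensor with $\Box\chi=0$. The equation

$$H=\chi+\mathcal I\Lambda(H) \tag{2.1}$$

has a unique solution $H[\chi]$ as a formal power series in $\chi$. It is the unique formal solution of $\Box H=\Lambda(H)$ with $\Pi H=\chi$. We do not impose the gauge condition here.

Let $H_{s,m}$ be the part of $H$ that is homogeneous of order $s$ in $\sigma$ and of order $m$ in $\rho$. We regard it as a multilinear map with $s$ odd and $m$ even arguments. It introduces logarithms only through $\zeta$.

**Theorem 2.2:** The values of $H_{s,m}$ have the parity of $s$. Their degree in $\zeta$ is at most $\lfloor s/2\rfloor$, whatever the value of $m$.

*Proof:*
The parity follows from (2.1) by induction. By Theorem 2.1(a), induction on $m$ also gives

$$H_{0,m}\in\mathcal E,\qquad H_{1,m}\in\mathcal O. \tag{2.2}$$

This proves the theorem for $s=0$ and $s=1$.

Let $D=\partial/\partial\zeta$ act on the logarithms only. It is a derivation of $\mathcal A$ that preserves parity and commutes with $\partial_\mu$. Hence $DH$ solves the linearized equation

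$$\Box k=\Lambda'(H)k .$$

Every solution of this equation satisfies $k=\Pi k+\mathcal I\Lambda'(H)k$. Since $\Lambda'(H)$ is at least linear in $\chi$, a solution is determined by $\Pi k$.

For any $\psi$ in the kernel of $\Box$, the directional derivative $H'[\chi]\psi$ is a solution whose projection is $\psi$. Consequently

$$DH=H'[\chi]\,\beta,\qquad \beta=\Pi DH. \tag{2.3}$$

The part $\beta_{j,m}$ has the parity of $j$ and contains no logarithm. It vanishes for $j=0$ and $j=1$ by (2.2).

Take the part of (2.3) of order $(s,m)$. It expresses $DH_{s,m}$ as a finite sum of values of maps $H_{s',m'}$, in which one argument is some $\beta_{j,m''}$ with $j\ge2$. There are two cases:

1. If $j$ is even, $\beta_{j,m''}$ fills an even slot, so $s'=s-j\le s-2$.
2. If $j$ is odd, it fills an odd slot and $j\ge3$, so $s'=s-j+1\le s-2$.

By induction on $s$, the degree of $DH_{s,m}$ is at most $\lfloor s/2\rfloor-1$. Integration in $\zeta$ completes the proof. ∎

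### 2.3 $n$th-Order Problem

Put $d_n=\lfloor(n-1)/2\rfloor$.

**Theorem 2.3:** Let the moments be arbitrary and independent of $r_0$. For every $n\ge1$:

(a) $h_{(n)}(t,\mathbf x)$ is a polynomial in $\ln r_0$ of degree at most $d_n$.

(b) $\bar h_{(n)}^+$ has degree at most $\lfloor n/2\rfloor$, and $\bar h_{(n)}^-$ has degree at most $d_n$. In particular,

$$\bar h_{(n)}=\sum_{a,\ell}\ \sum_{p=0}^{\lfloor n/2\rfloor}r^a(\ln r)^p\,\hat n_LF_{L,a,p}(t).$$

(c) The integral in (1.4) has a pole of order at most $d_n$ at $B=0$.

*Proof:*
The case $n=1$ is clear. Assume (a) and (b) at all orders below $n$, and write $\Pi\bar h_{(j)}=\sigma_j+\rho_j$. By Theorem 2.1(c), for $j<n$ the degrees of $\sigma_j$ and $\rho_j$ are at most $(j-1)/2$ and $j/2$ respectively.

*Step 1.* Put $S_n=\mathcal I\bar\Lambda_{(n)}$. The series $\bar h$ solves (2.1) with $\chi=\Pi\bar h$. Therefore $S_n$ is a finite sum of terms

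$$H_{s,m}[\sigma_{j_1},\dots,\sigma_{j_s};\rho_{k_1},\dots,\rho_{k_m}],\qquad s+m\ge2,\quad \sum j_i+\sum k_i=n. \tag{2.4}$$

The arguments contribute degree at most $(n-s)/2$. By Theorem 2.2, the map contributes at most $\lfloor s/2\rfloor$. The total is at most $n/2$ for even $s$ and $(n-1)/2$ for odd $s$. Thus $S_n$ obeys the bounds in (b).

*Step 2.* By F2, $\bar u_{(n)}^-=S_n^-$. The odd part of $\bar\omega$ is then the divergence of $S_n^-$, and has degree at most $d_n$. It determines the moments of $\omega$. By (1.5), $v_{(n)}$ is therefore a polynomial in $\xi_0$ of degree at most $d_n$. Its expansion contains no $\xi$. This proves (b) for the odd part.

*Step 3.* Every term of $\Lambda_{(n)}$ has at least two factors. By the induction hypothesis, $\Lambda_{(n)}$ has degree at most $(n-2)/2$ in $\xi_0$.

Let $u[r_1]$ denote (1.4) with scale $r_1$ in the regulator and with $\Lambda_{(n)}$ unchanged. If $C_j$ are the Laurent coefficients for the scale $1$, then

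$$u[r_1]=\sum_{j\ge0}\frac{(-\ln r_1)^j}{j!}\,C_{-j}. \tag{2.5}$$

The function $u[1]$ is obtained from $\Lambda_{(n)}$ by a linear operation independent of $r_0$. It therefore has degree at most $(n-2)/2$ in $\xi_0$.

By F3, $u[r_0]-u[1]$ is a retarded wave. The odd part of its expansion is $S_n^--\bar u[1]^-$, which has degree at most $d_n$ in $\xi_0$. The wave itself has the same bound. Together with Step 2, this proves (a).

*Step 4.* We have $\bar h_{(n)}^+=S_n^++\rho_n$, and $\rho_n$ contains no $\xi$. By (a) and Step 1, its degree in $\xi_0$ is at most $\lfloor n/2\rfloor$. This completes (b).

*Step 5.* By (2.5), the order of the pole is the degree of $u[r_1]$ in $\ln r_1$. Let $\mathcal I_1$ and $\Pi_1$ be defined with the scale $r_1$. The retarded wave $u[r_1]-u[r_0]$ has odd part

$$\mathcal I_1\Box S_n^--S_n^-=-\Pi_1S_n^- .$$

By Theorem 2.1(c), applied with $r_1$ in place of $r_0$, this has degree at most $d_n$ in $\ln r_1$. This proves (c). ∎

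For later use we record the decomposition

$$\bar h_{(n)}=S_n+\rho_n'+\bar v_{(n)}. \tag{2.6}$$

Steps 1 and 3 show that $\rho'_n\in\mathcal E$ has degree at most $\lfloor n/2\rfloor$.

## Chapter 3. Post-Newtonian Approximation

We now restore $c$ and locate the powers of $\ln c$ at fixed $t$, $\mathbf x$ and $r_0$. The first section sets up the counting. The next two treat the nonlinear source and the exterior field. The last extends the result to the interior of the matter.

### 3.1 Powers of $c$

Give each moment of rank $\ell$ the following weight.

| Moment | $I_L$ | $J_L$ | $W_L$ | $X_L$ | $Y_L$ | $Z_L$ |
|---|---|---|---|---|---|---|
| Weight | $\ell$ | $\ell+1$ | $\ell+2$ | $\ell+4$ | $\ell+2$ | $\ell+3$ |

By (1.3), a moment of weight $w$ contributes to $h_{(1)}$ its $c=1$ expression, evaluated at $\mathbf x/c$ and multiplied by $c^{-3-w}$. The construction is covariant under this rescaling. Hence, in a term of $\bar h_{(n)}$ built from moments of total weight $w$, the constant $c$ is restored by

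$$r^a\to c^{-(3n+w+a)}r^a,\qquad \xi\to\xi-\ln c,\qquad \xi_0\to\xi_0-\ln c. \tag{3.1}$$

This is the dimensional counting also used in [7].

Let $f_{[p]}$ be the coefficient of $(\ln c)^p$ in $f$. Let $\operatorname{ord}f$ be the lowest power of $1/c$ in $f$. We call $f$ *admissible* if

$$\operatorname{ord}f_{[0]}\ge0,\qquad \operatorname{ord}f_{[p]}\ge6p+2\quad(p\ge1).$$

Sums and products of admissible series are admissible. Quantities independent of $c$ are admissible.

Put $V=h^{00}+h^{kk}$. We say that $h$ has *property C* if

$$\operatorname{ord}\big(h^{00},h^{0i},h^{ij}\big)_{[0]}\ge(2,3,4), \tag{3.2}$$

and if, for every $p\ge1$,

$$\operatorname{ord}\partial^jh^{\mu\nu}_{[p]}\ge6p+2+j\ \ (j=0,1,2),\qquad \operatorname{ord}h^{0i}_{[p]}\ge6p+3,\qquad \operatorname{ord}\partial_kV_{[p]}\ge6p+4. \tag{3.3}$$

Here $\partial^j$ is any product of $j$ derivatives $\partial_0=c^{-1}\partial_t$ or $\partial_k$. Note that (3.3) holds whenever all components of $h_{[p]}$ have order at least $6p+4$.

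Property C implies

$$\operatorname{ord}\big(R_{\mu\nu\rho\sigma}\big)_{[p]}\ge6p+4\qquad(p\ge1). \tag{3.4}$$

Indeed, the linear terms of the curvature contain $\partial^2h$, and the other terms contain at least two factors. The Newtonian curvature has order 2, so (3.4) is the $(3p+1)$PN order.

### 3.2 Structure of the Nonlinear Source

**Theorem 3.1:** If $h$ has property C, then

$$\begin{aligned}\operatorname{ord}\big(\Lambda^{00},\Lambda^{0i},\Lambda^{ij}\big)_{[0]}&\ge(4,5,4),\\ \operatorname{ord}\big(\Lambda^{00},\Lambda^{0i},\Lambda^{ij}\big)_{[p]}&\ge(6p+4,\,6p+5,\,6p+6)\qquad(p\ge1).\end{aligned} \tag{3.5}$$

*Proof:*
For $p=0$, each term has two factors of order at least 2. Each term of $\Lambda^{0i}$ has an odd number of time indices, so it contains $\partial_0$ or $h^{0k}$. This gives the first line.

For the second line, define the *excess* of a factor multiplying $(\ln c)^{p'}$ as its order minus $6p'$. We call the factor logarithmic if $p'\ge1$. Excesses add in products. Every factor has excess at least 2, and a logarithmic factor with $j$ derivatives has excess at least $2+j$.

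It follows that the excess is at least 6 for cubic and higher terms, and for quadratic terms with two logarithmic factors. There remain the quadratic terms with one logarithmic factor.

1. If that factor is differentiated twice, the excess is at least $4+2$.
2. If it is not differentiated, the term is $-h^{\rho\sigma}_{[p]}\partial_{\rho\sigma}h^{\mu\nu}_{[0]}$. Its excess is at least $4$, $5$, $6$ for $\mu\nu=00$, $0i$, $ij$.
3. If it is differentiated once, the excess is at least 5. Writing $h^{00}=V-h^{kk}$, we see that it is at least 6 unless the other factor is $\partial_kV_{[0]}$.

Only the exception in case 3 needs further examination, and only in $\mathcal N^{ij}$. Consider the terms of (1.2) with one derivative on each factor. A spatial derivative of $h^{00}$ either multiplies $\partial_0h^{0l}$, or occurs in the following combination or its trace:

$$\tfrac12\partial_ih_{\rho\sigma}\partial_jh^{\rho\sigma}-\tfrac14\partial_ih\,\partial_jh=\tfrac14\partial_iV\partial_jV-\partial_ih^{0k}\partial_jh^{0k}+\tfrac12\partial_ih^{kl}\partial_jh^{kl}-\tfrac12\partial_ih^{kk}\partial_jh^{ll}.$$

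So $\partial_kV_{[0]}$ multiplies only $\partial_0h^{0l}_{[p]}$ or $\partial_lV_{[p]}$. Both have excess at least 4 by (3.3). ∎

### 3.3 Exterior Field

**Theorem 3.2:** If the moments are admissible, the near-zone expansion of the exterior field has property C at every order in $G$.

*Proof:*
By (1.3), $\bar h_{(1)}$ satisfies (3.2), and its coefficient of $(\ln c)^p$ has order at least $6p+4$. Assume property C below order $n$. We examine the three terms of (2.6).

*The term $S_n$.* The operator $\mathcal I$ does not lower orders and introduces no $\ln c$. Thus $S_n$ obeys (3.5), and has property C.

*The term $\bar v_{(n)}$.* The moments of $\omega$ are read from $c^{-1}\partial_tS_n^{-\,0\nu}+\partial_iS_n^{-\,i\nu}$. This step involves no positive power of $c$.

For $p=0$, the moments $N_L$ therefore have order at least 5, and $P_L,Q_L,R_L$ have order at least 4. For $p\ge1$, the corresponding orders are $6p+5$ and $6p+6$.

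In (1.5), $N_L$ is multiplied by at most $c$, and the other moments by at most $c^2$. The factor $c^2$ occurs only in $v^{00}$, and no positive power occurs in $v^{ij}$. Hence $\bar v_{(n)}$ satisfies (3.2), and its coefficient of $(\ln c)^p$ has order at least $6p+4$.

*The term $\rho_n'$.* Consider a Taylor monomial of degree $a$ built from moments of total weight $w$. If $w\le1$, all these moments are constant and the term vanishes by F2. So $w\ge2$. By (3.1), the term has order at least $3n+2\ge8$, which gives (3.2).

Suppose that it contains $p_0$ powers of $\ln c$ from (3.1) and $p_1$ powers from the moments, with $p_0+p_1=p$. The remark after (2.6) gives $n\ge2p_0$. The order of the term is thus at least

$$3n+w+a+6p_1\ge6p+w+a .$$

A monomial that survives $j$ spatial derivatives has $a\ge j$, and each $\partial_0$ adds one order. This proves the first condition in (3.3).

The other two conditions could fail only if $w=2$, and then only through the constant term of $h^{0i}$ or the linear term of $V$. Both coefficients are vectors. The only nonstationary products of weight 2 are $M^{n-1}I_{ij}$ and $M^{n-1}W$. By rotational covariance, neither can produce a vector. ∎

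### 3.4 Matching Procedure

We use the result of the matching in the following form [2,3]. Let

$$\tau^{\mu\nu}=|g|T^{\mu\nu}+\frac{c^4}{16\pi G}\Lambda^{\mu\nu}$$

be evaluated on the post-Newtonian solution $h_{\rm PN}$. The moments in (1.3) are finite-part integrals of $\tau^{00}/c^2$, $\tau^{0i}/c$ and $\tau^{ij}$. They are obtained by linear operations that are power series in $1/c^2$; see Section 4.2 of [4]. Moreover,

$$h_{\rm PN}=\frac{16\pi G}{c^4}\,\mathcal I\tau+\rho . \tag{3.6}$$

Here $\mathcal I$ is formed with finite-part Poisson integrals over all space. The term $\rho$ is the regular homogeneous wave $(\Pi\bar h)^+$ of the exterior field. All series, including multipole sums, are understood term by term.

**Theorem 3.3:** Suppose that, in a matched solution, $T^{00}/c^2$, $T^{0i}/c$ and $T^{ij}$ are admissible at each order in $G$. Then, at each order in $G$, all six families of moments are admissible and $h_{\rm PN}$ has property C. In particular, (3.4) holds inside the matter as well.

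*Proof:*
Assume property C for $h_{\rm PN}$ below order $G^n$. The determinant $|g|$ is a polynomial in $h_{\rm PN}$, so it is admissible through order $G^{n-1}$. By Theorem 3.1, $c^2\Lambda^{00}$, $c^3\Lambda^{0i}$ and $c^4\Lambda^{ij}$ are admissible through order $G^n$.

Hence $\tau^{00}/c^2$, $\tau^{0i}/c$ and $\tau^{ij}$ are admissible through order $G^{n-1}$, and so are the moments. At order $G^n$, the first term of (3.6) then satisfies (3.2), and its coefficient of $(\ln c)^p$ has order at least $6p+4$.

The second term is made of the series $\rho_j'$ and the even parts of $\bar h_{(1)}$ and $\bar v_{(j)}$, with $j\le n$. It involves the moments only through order $G^{n-1}$. Each of these pieces has property C by the proof of Theorem 3.2. ∎

The hypothesis says only that the matter variables do not themselves contain earlier logarithms.

## Chapter 4. Optimality of the Bounds

One family of sources attains the bounds on all three kinds of logarithms. We take a mass $M\ne0$ and a quadrupole $I_{ij}=q(t)e_{ij}$, where $e_{ij}\ne0$ is constant and trace-free. All other moments vanish. The terms linear in $q$ settle every case except the power of $\ln r$ at orders divisible by four. For those orders we need the quadratic terms. We again set $c=1$, and a superscript $\langle j\rangle$ denotes the part of order $j$ in $q$.

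### 4.1 Leading Logarithms

Let $T_p$ be the part of $\bar h_{(2p)}$ of degree exactly $p$. It is even by Theorem 2.3.

A derivative acting on $\xi$ lowers the degree. In a product of even total order, factors of odd order occur in pairs, and each pair also lowers it. Therefore $T=\sum_pG^{2p}T_p$ satisfies

$$\Box T=\Lambda(T),\qquad \partial_\mu T^{\mu\nu}=0, \tag{4.1}$$

with $\xi$ and $\xi_0$ treated as constants. By induction on $p$ and Theorem 2.1, the coefficient of each monomial in $\xi,\xi_0$ lies in $\mathcal E$. Thus the leading logarithms of even order form a regular vacuum solution.

The part of $h$ independent of $q$ is the Schwarzschild solution,

$$h^{00}=1-\frac{(1+GM/r)^3}{1-GM/r},\qquad h^{0i}=0,\qquad h^{ij}=-\frac{G^2M^2}{r^2}n_in_j .$$

Indeed, for $n\ge2$ none of its terms has the form $r^{-\ell-1}\hat n_L$ or $r^\ell\hat n_L$, so (1.4) reproduces them with $v_{(n)}=0$. In particular,

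$$\rho^{\langle0\rangle}=0,\qquad \sigma^{\langle0\rangle}=Gh^{\langle0\rangle}_{(1)}\propto r^{-1},\qquad T^{\langle0\rangle}=0. \tag{4.2}$$

### 4.2 Terms Linear in the Quadrupole Moment

The field $h^{\langle1\rangle}$ is a polar $\ell=2$ vacuum perturbation of the Schwarzschild metric. Its Zerilli–Moncrief function $Z$ is gauge invariant and satisfies the Zerilli equation. It is built from the spatial metric perturbation and its radial derivatives, and it determines the perturbation up to gauge [18,19].

Let $r$ now be the Schwarzschild radius, and put $r_g=2GM$ and $f=1-r_g/r$. Chandrasekhar's transformation [20],

$$\Psi=\Big[1+\frac{3G^2M^2f}{r(4r+6GM)}\Big]Z-\frac{GM}{2}f\,\partial_rZ,$$

gives a solution of the Regge–Wheeler equation. With $\theta=r\partial_r$, that equation reads

$$(\theta-3)(\theta+2)\Psi=\frac{r_g}{r}(\theta-3)(\theta+1)\Psi+\frac{r^2}{f}\partial_t^2\Psi. \tag{4.3}$$

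These are differential identities, so they hold for our formal series. After re-expanding the harmonic radius $r-GM$, we have

$$\Psi=r\sum_{j\ge0}(GM/r)^j\,\mathcal D_j\bar h^{\langle1\rangle}. \tag{4.4}$$

Each $\mathcal D_j$ consists of angular projections and polynomials in $\theta$. The coefficient of $G^n$ in $\Psi$ therefore has degree at most $\lfloor n/2\rfloor$, and degree at most $d_n$ in $\xi_0$.

Let $a=\sum G^na_n$ and $b=\sum G^nb_n$ be the coefficients of $r^{-2}$ and $r^3$ in $\Psi$. The $r^{-3}$ term of $h_{(1)}^{\langle1\rangle}$ is the Newtonian quadrupole field $\delta g_{ij}=2U\delta_{ij}$, for which $Z$ is a nonzero multiple of $rU$. Hence $a_1=Cq$ with $C\ne0$.

Appendix A shows that

$$\begin{aligned}\partial_\xi a&=[-\delta+O(G^4)]\,a+O(G^5)\,b,\\ \partial_\xi b&=[\kappa+O(G^3)]\,a+[\delta+O(G^4)]\,b,\end{aligned}\qquad \delta=\frac{107}{210}r_g^2\partial_t^2,\quad \kappa=\frac2{45}r_g\partial_t^6. \tag{4.5}$$

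The remainders are series of differential operators in $t$ without logarithms. The coefficient in $\delta$ is the known one [9,10,21].

**Theorem 4.1:** Let $q$ be nonconstant. Then:

(a) $h^{\langle1\rangle}_{(n)}$ has degree exactly $d_n$ in $\ln r_0$, for every $n$.

(b) $\bar h^{\langle1\rangle}_{(n)}$ contains $(\ln r)^{\lfloor n/2\rfloor}$ whenever $n$ is not divisible by four.

(c) For every $p\ge1$, the $G^{2p}$ part of $R^{\langle1\rangle}_{0i0j}$ contains a nonzero term proportional to $(\ln c)^p/c^{6p+4}$.

*Proof:*
Form $\hat a$ from the parts of degree $p$ of $G^{2p+1}a_{2p+1}$, and $\hat b$ from the parts of degree $p$ of $G^{2p}b_{2p}$.

By (4.4), the $G^{2p}$ term of $\hat b$ comes from $T_p^{\langle1\rangle}$ alone. The $G^{2p+1}$ term of $\hat a$ comes from the $r^{-3}$ term of $\bar h^{\langle1\rangle}_{(2p+1)}$ alone. The only other candidate is $T_p^{\langle1\rangle}$ with $j=1$, and this is regular.

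The remainders in (4.5) contribute only lower degrees. Thus

$$\partial_\xi\hat a=-\delta\hat a,\qquad \partial_\xi\hat b=\delta\hat b+\kappa\hat a. \tag{4.6}$$

Since $d_{2p}=p-1$, we have $\hat b=0$ at $\xi=0$.

We claim that $\hat a=GCq$ at $\xi=\xi_0$. Let $n=2p+1\ge3$, and consider the coefficient of $\xi_0^p$ at $\zeta=0$ in the part of (2.6) linear in $q$. We must show that it has no $r^{-3}$ term.

The term $\rho_n'$ is regular. At $\zeta=0$, a term (2.4) has degree at most $(n-s)/2$, so only $s\le1$ can contribute to $S_n$. The terms with $s=0$ are regular. By (4.2), the only term with $s=1$ that is linear in $q$ is

$$2\,\mathcal I\,\mathcal N\big(h^{\langle0\rangle}_{(1)},\rho^{\langle1\rangle}_{n-1}\big)=O(r^{-1}).$$

Terms of $S_n$ that contain $\zeta$ have degree less than $p$ in $\xi_0$. The coefficient of $\xi_0^p$ in $\bar\omega^-$ is therefore $O(r^{-2})$. Its only possible moments are $N$, $N_i$, $P$, $Q_i$, $Q_{ij}$ and $R_i$. By (1.5), the corresponding part of $\bar v_{(n)}$ is $O(r^{-2})$. This proves the claim.

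Solving (4.6) with these two conditions, we obtain

$$\hat a=GC\,e^{-\delta(\xi-\xi_0)}q,\qquad \hat b=GC\,\kappa\,e^{\delta\xi_0}\,\frac{\sinh\delta\xi}{\delta}\,q. \tag{4.7}$$

No derivative of $q$ vanishes identically, because $q$ is nonconstant but constant in the past. Hence $a_{2p+1}$ contains both $\xi^p$ and $\xi_0^p$. The coefficient $b_{2p}$ contains $\xi\,\xi_0^{p-1}$, and it contains $\xi^p$ when $p$ is odd. This proves (a) and (b).

By (3.1), the coefficient of $(\ln c)^p$ in $\bar h^{\langle1\rangle}_{(2p)}$ comes from $T_p^{\langle1\rangle}$ at $\xi=\xi_0=-1$. By (4.1) and (4.2), this is a regular linearized vacuum solution on flat space. By (4.7), the $r^3$ coefficient of its master function is a nonzero multiple of

$$\frac{(-1)^p(2\delta)^{p-1}}{p!}\,\kappa q\ne0 .$$

Suppose its $R_{0i0j}$ vanished at the origin. The vacuum equations would give $R_{ijkl}=0$ there. The quadratic Taylor part of its spatial metric would then be pure gauge, and this $r^3$ coefficient would vanish. So $R_{0i0j}\ne0$ at the origin.

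By (3.1), with $n=2p$ and $w=2$, this curvature carries the factor $c^{-6p-4}$. The nonlinear terms of $R^{\langle1\rangle}_{0i0j}$ have degree less than $p$ at this order, so they cannot cancel it. This proves (c). ∎

At $\xi=\xi_0$, the second formula in (4.7) has the pattern of leading logarithms found in [11]. It also shows that the master function has no $(\ln r)^{n/2}$ term when four divides $n$.

### 4.3 Terms Quadratic in the Quadrupole Moment

**Theorem 4.2:** Let $q=\alpha q_0$, where $q_0$ is smooth, constant in the past, and equal to $\cos\Omega t$ on some interval, with $\Omega\ne0$. For all but countably many $\alpha$, the solution attains $(\ln r)^{\lfloor n/2\rfloor}$ and $(\ln r_0)^{d_n}$ for every $n$, and it attains (3.4) for every $p$.

*Proof:*
Each coefficient in question is a polynomial in $\alpha$, so it suffices to show that none of these polynomials is zero. Let $K_p$ be the coefficient of $\xi^p$ in $\bar h_{(2p)}$. In view of Theorem 4.1, we need only prove that $K_p^{\langle2\rangle}\ne0$ for even $p\ge2$. Equations (4.1) and (4.2) give

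$$\Box K_p^{\langle1\rangle}=0,\qquad \Box K_p^{\langle2\rangle}=\sum_{i+j=p}\mathcal N\big(K_i^{\langle1\rangle},K_j^{\langle1\rangle}\big). \tag{4.8}$$

We shall show that the last sum is nonzero.

By Theorem 2.2, only $H_{2p,0}[\sigma_1,\dots,\sigma_1]$ contributes to $K_p$. Thus $K_p$ depends on $q$ through its derivatives at the same time. On the given interval, $K_p^{\langle1\rangle}$ is therefore a regular solution of the wave equation with frequency $\Omega$ and finitely many spherical harmonics.

Its Taylor series converges to a finite sum of spherical Bessel waves, which we extend to all $t$. This is a finite sum in powers of $1/r$, beginning with

$$K_p^{\langle1\rangle}=\frac{z_p^+(t-r,\mathbf n)+z_p^-(t+r,\mathbf n)}{r}+O(r^{-2}).$$

The gauge condition makes $z_p^\pm$ orthogonal to the null vector $(1,\pm\mathbf n)$.

By (4.7), the master function of $K_p^{\langle1\rangle}$ is $f_p$ times that of $K_1^{\langle1\rangle}$, where

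$$f_p=\frac1{p!}\Big(\frac{214}{105}M^2\Omega^2\Big)^{p-1}\quad(p\text{ odd}),\qquad f_p=0\quad(p\text{ even}).$$

The linearized curvatures are then proportional with the same factor. Their $1/r$ terms give $z_p^{\pm\,\rm TT}=f_pz_1^{\pm\,\rm TT}$ for the transverse-traceless parts.

The amplitudes $z_1^{\pm\,\rm TT}$ do not both vanish. Indeed, $R_{0i0j}[K_1^{\langle1\rangle}]$ is a nonzero sum of spherical Bessel waves, and such a sum has a nonzero $1/r$ term.

Now take the $00$ component of the sum in (4.8), and extract the coefficient of $r^{-2}$ that oscillates in neither $t$ nor $r$. Products of an outgoing and an incoming wave do not contribute. For a wave $z/r$ orthogonal to its null direction, (1.2) gives

$$r^2\mathcal N^{00}\to\tfrac12\dot z_{\rho\sigma}\dot z^{\rho\sigma}-\tfrac14(\dot z^\rho_{\ \rho})^2=\tfrac12\dot z^{\rm TT}_{kl}\dot z^{\rm TT}_{kl}.$$

The required coefficient is therefore

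$$\frac12\Big(\sum_{i+j=p}f_if_j\Big)\sum_\pm\big\langle\dot z_{1,kl}^{\pm\,\rm TT}\,\dot z_{1,kl}^{\pm\,\rm TT}\big\rangle,$$

where the brackets denote the average over a period. For even $p\ge2$ it is positive in some direction $\mathbf n$.

The sum in (4.8) is thus a nonzero analytic function of $t$ and $\mathbf x$. Its Taylor series in $\mathbf x$ cannot vanish throughout the given interval. Hence $K_p^{\langle2\rangle}\ne0$. ∎

### 4.4 Conclusion

In the near zone, the Blanchet–Damour iteration produces one new logarithm for every two post-Minkowskian orders. The exact maximal powers at order $G^n$ are $\lfloor n/2\rfloor$ for $\ln r$ and $\lfloor(n-1)/2\rfloor$ for $\ln r_0$. No multipole interaction brings $(\ln c)^p$ into the curvature before $(3p+1)$PN order, and the mass–quadrupole interaction does so at that order. Like the structure theorem that they sharpen, these results hold order by order. They make no claim about convergence, or about the powers of $\ln r$ at null infinity.

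## Appendix A. Logarithms of the Regge–Wheeler Equation

In (4.3), the coefficient of $r^e$ is obtained from terms of lower order in $G$ or in $r$ by inverting

$$(e-3+\partial_\xi)(e+2+\partial_\xi)$$

on polynomials in $\xi$. This is unambiguous except for $e=-2$ and $e=3$, where one function of $t$ remains free. A formal solution is therefore determined linearly by the values of $a$ and $b$ at any one value of $\xi$.

The recursion is invariant under translations of $\xi$. Hence $\partial_\xi(a,b)=\gamma\,(a,b)$, with a matrix $\gamma$ independent of $\xi$.

In the solution starting with $r^{e_0}$, where $e_0=-2$ or $3$, the factor $r_g^j\partial_t^{2k}$ accompanies $r^e$ with $e=e_0-j+2k$. It follows that:

- the diagonal entries of $\gamma$ have $j=2k\ge2$;
- the entry taking $a$ to $b$ has $j=2k-5$;
- the entry taking $b$ to $a$ has $j=2k+5$.

This gives the orders of the remainders in (4.5).

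Until a logarithm occurs, the numerical coefficients satisfy $c_{00}=1$ and

$$(e-3)(e+2)\,c_{jk}=s_{jk},\qquad s_{jk}=(e-2)(e+2)\,c_{j-1,k}+\sum_{i=0}^jc_{i,k-1}.$$

Coefficients with a negative index are zero. When $e=3$, the solution acquires the term $s_{jk}\,\xi/5$. When $e=-2$, it acquires $-s_{jk}\,\xi/5$.

For $e_0=3$ we find

$$c_{10}=c_{20}=0,\qquad c_{01}=\tfrac1{14},\qquad c_{11}=\tfrac{13}{42},\qquad s_{21}=5\cdot\tfrac{13}{42}+1=\tfrac{107}{42}.$$

For $e_0=-2$ we find

$$c_{10}=\tfrac56,\quad c_{20}=\tfrac57,\quad c_{01}=-\tfrac16,\quad c_{11}=-\tfrac7{12},\quad c_{02}=\tfrac1{24},\quad c_{12}=\tfrac7{48},\quad c_{03}=\tfrac1{144},$$

and hence

$$s_{21}=1+\tfrac56+\tfrac57=\tfrac{107}{42},\qquad s_{13}=\tfrac5{144}+\tfrac1{24}+\tfrac7{48}=\tfrac29 .$$

These three values of $s_{jk}$ give the entries $\delta$, $-\delta$ and $\kappa$ in (4.5).
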